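# The minimax regret of heavy-tailed linear bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $d$-dimensional linear bandits whose noise has a bounded moment of order $1+\epsilon$. The best known regret bounds are $\Omega(d^{\frac{2\epsilon}{1+\epsilon}}T^{\frac1{1+\epsilon}})$ and $\tilde O(d^{\frac{1+3\epsilon}{2(1+\epsilon)}}T^{\frac1{1+\epsilon}})$. They are due to Tajdini, Scarlett and Jamieson, who conjectured that the lower bound is the true rate. We close the gap for martingale-difference noise: the minimax regret is $\Theta(d^{\frac{1+3\epsilon}{2(1+\epsilon)}}T^{\frac1{1+\epsilon}})$, with no logarithmic factor. When each action has a fixed reward distribution, the rate is polynomially smaller in $d$. In that model the conjecture is false for $\epsilon<1/2$ and true, up to logarithms, for $\epsilon\ge 3/5$.

## 1. Problem and results

Fix $\epsilon\in(0,1)$. Put $p=1+\epsilon$ and $q=p/\epsilon>2$, so that $1/p+1/q=1$. Positive constants $c,C,C_0,C_1$ depend only on $\epsilon$.

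A learner knows a compact set $A\subset\mathbb R^d$ and a horizon $T$. The mean reward is $\mu(a)=\langle a,\theta\rangle\in[-1,1]$, with $\theta$ unknown. In round $t$ the learner plays $x_t\in A$ and observes $y_t$. Its regret is $\mathbb E\sum_{t\le T}(\max_A\mu-\mu(x_t))$. We consider two noise models.

* **Conditional model** [2, Definition 1]. Given the past and $x_t$, the reward has mean $\mu(x_t)$ and $p$-th central absolute moment at most $1$.
* **Stationary model.** In addition, this conditional law depends only on $x_t$. This is how we formalize the independent noise of [3], whose lower-bound instances are of this kind.

Write $R^{\rm c}(d,T,n)$ and $R^{\rm s}(d,T,n)$ for the two minimax regrets, maximized over action sets with at most $n$ elements. We omit $n$ when it is unrestricted.

### Previous results

Bubeck, Cesa-Bianchi and Lugosi [4] treated the multi-armed case. Shao, Yu, King and Lyu [2] proved an $\tilde O(dT^{1/p})$ upper bound. Their matching lower bound uses a moment of order $d$, as Tajdini, Scarlett and Jamieson [3] pointed out. The best bounds I know of are those of [3]:

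| Action set | Lower bound | Upper bound |
|---|---|---|
| general | $\Omega(d^{2/q}T^{1/p})$ | $\tilde O(d^{1/2+1/q}T^{1/p})$ |
| $n$ actions | $\tilde\Omega((d\log n)^{1/q}T^{1/p})$ | $\tilde O(\sqrt d(\log n)^{1/q}T^{1/p})$ |

The general lower bound holds in the stationary model for $T\ge Cd^2$ [3, Theorem 1]. The conclusion of [3] asks to close the gap and conjectures that $d^{2/q}$ is the correct dependence.

### New results

**Theorem 1 (conditional model).** Let $n\ge2$ and $\ell=\min\{d,\log n\}$. Then
$$R^{\rm c}(d,T,n)\le C\sqrt d\,\ell^{1/q}T^{1/p}.$$
If $d\ge C$, $n\ge d^C$ and $T\ge \ell d^{q/2}$, the reverse inequality holds with a constant $c$. In particular, $R^{\rm c}(d,T)=\Theta(d^{1/2+1/q}T^{1/p})$.

**Theorem 2 (stationary lower bound).** Under the same three conditions,
$$R^{\rm s}(d,T,n)\ge c\sqrt{d/\log d}\;\min\{\log n,\sqrt d\}^{1/q}\,T^{1/p}.$$

**Theorem 3 (stationary upper bound).** For all $d$ and $T$,
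$$R^{\rm s}(d,T)\le C\log^C(2dT)\,\max\{d^{2/q},\,d^{1/2+2/(3q)}\}\,T^{1/p}.$$

Both lower bounds hold with the actions and $\theta$ in the Euclidean unit ball. In the stationary model, the theorems have the following consequences.

* For $\epsilon<1/2$ the conjecture is false, because $1/2+1/(2q)>2/q$.
* For $\epsilon\ge3/5$, that is $q\le8/3$, the rate is $\tilde\Theta(d^{2/q}T^{1/p})$, as conjectured.
* For every $\epsilon$ and $d^C\le n\le e^{\sqrt d}$, the rate is $\sqrt d(\log n)^{1/q}T^{1/p}$, up to a factor $O(\sqrt{\log d})$.
* For every $\epsilon$, Theorem 3 improves the general upper bound of [3] by a power of $d$ and separates the two models.

I do not determine the stationary exponent of $d$ for unrestricted action sets when $\epsilon<3/5$. The remaining gap in that exponent is at most $1/18$; it previously approached $1/2$. The algorithm of Theorem 3 is not computationally efficient.

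### Ideas and credit

The starting point is the lower bound of Hadiji and Stoltz [1] for bandits with unknown range. An atom of mass $\lambda$ at distance $u/\lambda$ moves a mean by $u$ at an information cost of only about $\lambda$. Such atoms also appear in [2–4], at a single range. Here the range of the atom depends on the action and is hidden from the learner.

Theorem 1 combines this with a perceptron run by the environment, in the spirit of private multiplicative weights [5]. Nearly orthogonal action sets are familiar from misspecified bandits [6].

Theorem 3 splits rewards by range using randomized multilevel estimation [7]. It then tilts the sampling design until the bias from the omitted ranges is nearly orthogonal to linear functions. The tilts resemble stochastic localization [8].

## 2. Tools

We use standard Gaussian, Hoeffding and Freedman inequalities, and the following facts.

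**(T1)** For any event $G$, $P(G)\le(\mathrm{KL}(P\|Q)+\log2)/\log(1/Q(G))$.

**(T2)** (Kiefer–Wolfowitz [9].) A finite set spanning $\mathbb R^d$ carries a distribution whose second-moment matrix $\Sigma$ satisfies $a^\top\Sigma^{-1}a\le d$ on the whole set.

**(T3)** (Median of means [4].) With probability $1-\zeta$, a mean can be estimated to accuracy $u$ from $Cu^{-q}\log(2/\zeta)$ i.i.d. samples if the $p$-th central moment is at most $1$ and $u\le1$. If the variance is at most $\sigma^2$, then $C(1+\sigma^2/u^2)\log(2/\zeta)$ samples suffice.

**(T4)** (Matrix Hoeffding [10].) The average $\hat Q$ of $m$ i.i.d. orthogonal projections of $\mathbb R^d$ satisfies $\mathbb E\|\hat Q-\mathbb E\hat Q\|\le C\sqrt{\log(2d)/m}$.

**Spikes.** For $0<u\le1/2$, let $\lambda(u)=(2u)^q$ and $B(u)=u/\lambda(u)$. For $|z|\le u$, define two laws with mean $z$:

* $D_u(z)$ equals $\pm B(u)$ with probabilities $\lambda(u)(1\pm z/u)/2$, and $0$ otherwise.
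* $S_u(z)$ equals $\operatorname{sign}(z)B(u)$ with probability $\lambda(u)|z|/u$, and $0$ otherwise.

Since $\lambda(u)B(u)^p=2^{-p}$, both have $p$-th central absolute moment at most $1$. A nonzero outcome is called a *spike*.

**A random action set.** Let $\operatorname{clip}$ denote projection onto $[-1,1]$.

**Lemma 4.** Let $d\ge C$, $d^C\le n\le e^{cd}$, $\ell=\log n$, $k=\lfloor\ell/4\rfloor$ and $\alpha>0$. There is a set $A$ of $n$ vectors with these properties.

1. Every $a\in A$ satisfies $1/2\le|a|\le2$.
2. For every unit vector $u$, fewer than $d$ elements satisfy $|\langle a,u\rangle|>4\sqrt{\ell/d}$.
3. If $F$ is spanned by at most $k$ elements, then at most $2k$ elements satisfy $|P_Fa|^2>10\ell/d$.
4. For all $a_1,\dots,a_k,b\in A$ and signs $\sigma_i$, the function
$$f(v)=\mathbf 1\{|\langle b,v\rangle|>\alpha\}\prod_{i\le k}\frac{1+\sigma_i\operatorname{clip}(\langle a_i,v\rangle/\alpha)}2$$
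satisfies $\frac1n\sum_{v\in A}f(v)\le\mathbb E_{v\sim N(0,I/d)}f(v)+2n^{-1/3}$.

*Proof.* Draw the vectors independently from $N(0,I/d)$. Property 1 fails with probability at most $ne^{-\Omega(d)}$.

A violation of 2 gives $d$ vectors whose matrix has operator norm above $4\sqrt\ell\ge2+2\sqrt\ell$. This has probability at most $n^de^{-2d\ell}$.

For 3, Markov's inequality gives
$$\mathbb P(\chi_k^2>10\ell)\le2^{k/2}e^{-10\ell/4}\le n^{-2}.\tag{1}$$
A violation gives $k$ spanning vectors and $k+1$ other vectors with large projections. Its probability is at most $n^{2k+1}n^{-2(k+1)}=1/n$.

For 4, condition on the at most $k+1$ vectors defining $f$, and apply Hoeffding's inequality to the others. The total failure probability is at most $(2n)^{k+1}\exp(-2n^{1/3})$. The four failure probabilities sum to less than $1$. ∎

Both lower bounds put a prior on $\theta$, so it suffices to consider deterministic learners.

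## 3. The lower bound in Theorem 1

By decreasing $n$, assume $n\le e^{cd}$ and $\ell=\log n$, with $\rho:=8\sqrt{\ell/d}\le1/4$. Normalize the vectors of Lemma 4 to unit length. For any unit vector $u$, fewer than $d$ actions then satisfy $\langle a,u\rangle>\rho$.

Set
$$\gamma=\frac1{8(q+7)},\qquad \lambda=\lambda(\tau)=\frac{\gamma\ell}T,\qquad \Delta=\frac{\tau\sqrt{\gamma d}}8,\qquad \tau_j=2^j\tau,$$
where the second equation defines $\tau$. The condition on $T$ gives $\tau\le1/(2\sqrt d)$ and $\Delta\le1/16$. Let $\theta=\Delta a^*$, with $a^*$ uniform on $A$.

**The environment.** It maintains a vector $w$, initially $0$. When $x$ is played, let $z=\langle x,\theta-w\rangle$, and let $j\ge0$ be minimal with $|z|\le\tau_j$.

* If $j=0$, the reward is $\langle x,w\rangle$ plus a draw from $D_\tau(z)$.
* If $j\ge1$, the reward is $\langle x,w\rangle$ plus a draw from $S_{\tau_j}(z)$. If that draw is a spike, update $w\leftarrow w+\operatorname{sign}(z)\tau_jx/2$.

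An update decreases $|\theta-w|^2$ by $\tau_j|z|-\tau_j^2/4\ge4^{j-1}\tau^2$. Hence $|z|\le\Delta$ and $\tau_j\le1/2$ throughout, and the rewards satisfy the mean and moment conditions.

Record each round by a *symbol*: either "no spike" or the level and sign of the spike. By induction, the symbols and rewards determine each other, and they determine $w$, without knowledge of $\theta$. So this environment belongs to the conditional model.

Let $\Phi$ be the sum of $4^{j-1}$ over the updates so far. Whenever $\Phi>0$,
$$\Phi\tau^2\le2\langle\theta,w\rangle-|w|^2\le\langle\theta,w/|w|\rangle^2,$$
and $\langle\theta,w\rangle>0$. Since $\rho^2\Delta^2=\gamma\ell\tau^2$, we obtain
$$\Phi>\gamma\ell\quad\Longrightarrow\quad\langle a^*,w/|w|\rangle>\rho.\tag{2}$$

Stop recording when $\Phi>\gamma\ell$, or after round $T$. Let $u$ be the direction of $w$ if $\Phi>\gamma\ell$, and the direction of $\sum_tx_t$ otherwise. Give the zero vector an arbitrary fixed direction.

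Let $G=\{\langle a^*,u\rangle>\rho\}$. Outside $G$, (2) shows that $u$ is the direction of $\sum_t x_t$, so the regret is at least $(1-\rho)T\Delta$.

**Information.** Let $P$ be the joint law of $a^*$ and the recorded symbols. Under a reference law $Q$, use the same stopping rule, but let the symbols be i.i.d. and independent of $a^*$. Each symbol $(j,\pm)$ has probability $\lambda2^{-j-2}$, and "no spike" has probability $1-\lambda$. Then $Q(G)\le d/n\le e^{-\ell/2}$.

The contributions to the divergence in one round are bounded as follows.

* "No spike" contributes at most $\log\frac1{1-\lambda}\le2\lambda$.
* Level-zero spikes contribute at most $\lambda\log4$.
* A spike of level $j\ge1$, with probability $\pi\le\lambda2^{jq}$, contributes at most $(q+3)j\pi$.

Since $j\le4^{j-1}$, the levels of all recorded updates except the last sum to at most $\gamma\ell$. The last level is at most $\log_2d$. The chain rule gives
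$$\mathrm{KL}(P\|Q)\le4\lambda T+(q+3)(\gamma\ell+\log_2d)\le\ell/4-\log2,$$
where the last step uses $n\ge d^C$. By (T1), $P(G)\le1/2$. The expected regret is therefore at least $3T\Delta/8\ge c\sqrt d\,\ell^{1/q}T^{1/p}$. ∎

## 4. Proof of Theorem 2

A stationary environment cannot recenter its noise. Instead we show that the learner almost never finds an action for which recentering would be needed.

By decreasing $n$, assume $\ell=\log n\le\sqrt d$. Take $A$ and $k$ from Lemma 4 with $\alpha=C_1\sqrt{\log d/d}$ and $C_1$ large. For large $d$, $\alpha\le1/8$. Call $a$ a *hit* for $v$ if $|\langle a,v\rangle|>\alpha$.

**Lemma 5.** Let $v$ be uniform on $A$. A deterministic procedure adaptively queries $k$ elements of $A$. A query $a$ returns a fresh random sign with mean $\operatorname{clip}(\langle a,v\rangle/\alpha)$. The procedure then outputs an element of $A$. This output is a hit with probability at most $d^{-q-1}$.

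*Proof.* The hit probability is a sum over $2^k$ leaves of averages of the functions in Lemma 4(4). It therefore exceeds the hit probability for $v\sim N(0,I/d)$ by at most $2^{k+1}n^{-1/3}\le2n^{-0.15}$. We now bound the Gaussian probability.

Let $F_i$ be the span of the first $i$ queries. Let $\mathcal G_i$ be generated by the first $i$ answers and the exact inner products of those queries with $v$. Then $F_i$ is $\mathcal G_{i-1}$-measurable. Given $\mathcal G_i$, the vector $P_{F_i^\perp}v$ has law $N(0,P_{F_i^\perp}/d)$.

In particular, $d|P_{F_k}v|^2$ is stochastically dominated by $\chi^2_k$. By (1), $|P_{F_k}v|^2\le10\ell/d$ except with probability $n^{-2}$.

*Mark* $b\in A$ at the first step $i$ for which $|P_{F_i}b|^2>10\ell/d$. If the output is still unmarked, mark it at step $k+1$. The event that $b$ is marked at step $i$ is $\mathcal G_{i-1}$-measurable. By Lemma 4(3), at most $2k+1$ elements are ever marked.

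For $b$ marked at step $i$, write
$$\langle b,v\rangle=\langle P_{F_{i-1}}b,v\rangle+\langle P_{F_{i-1}^\perp}b,v\rangle .$$
On the event above, the first term has absolute value at most $10\ell/d\le10/\sqrt d\le\alpha/2$. Given $\mathcal G_{i-1}$, the second is a centered Gaussian with variance at most $4/d$. Its absolute value exceeds $\alpha/2$ with probability at most $2d^{-C_1^2/32}$.

Summing over marked elements, the hit probability for uniform $v$ is at most
$$2n^{-0.15}+n^{-2}+2(2k+1)d^{-C_1^2/32}\le d^{-q-1}.\qquad∎$$

Define $\tau$ by $\lambda(\tau)=k/(10T)$, and put $\Delta=\tau/\alpha$. Then $\tau\le4\Delta\le1/2$. Let $\theta=\Delta v$, with $v$ uniform on $A$. Give a non-hit $a$ the reward law $D_\tau(\mu(a))$, and a hit the law $D_{4\Delta}(\mu(a))$. This environment is stationary.

Generate spike times from i.i.d. uniform variables $U_t$. Call round $t$ *fine* if $U_t\le\lambda(\tau)$, and *coarse* if $U_t\le\lambda(4\Delta)$. Non-hits spike exactly in fine rounds, and hits exactly in coarse rounds. By Markov's inequality, with probability at least $0.8$ there are at most $k$ fine rounds and at most $k(4/\alpha)^q\le d^q$ coarse rounds. Condition on such a sequence $(U_t)$.

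Consider a surrogate environment. In fine rounds it returns $B(\tau)$ times a sign with mean $\operatorname{clip}(\langle x_t,v\rangle/\alpha)$, and otherwise it returns $0$. The real and surrogate runs can be coupled to agree until a hit is played in a coarse round.

In the surrogate run, the action in any fixed round is the output of a procedure as in Lemma 5. So the two runs differ with probability at most $d^qd^{-q-1}=1/d$.

Removing the conditioning, each real action is a hit with probability at most $0.2+1/d+d^{-q-1}\le1/2$. A non-hit has regret at least $\Delta(|v|^2-\alpha)\ge\Delta/8$. The expected regret is thus at least
$$T\Delta/16\ge c\sqrt{d/\log d}\;\ell^{1/q}T^{1/p}.$$
Replacing $(A,\theta)$ by $(A/2,2\theta)$ puts both in the unit ball. ∎

## 5. From estimation to regret

Call a finite set $X\subset A$ *small* if $|X|\le5^{\dim\operatorname{span}X}$. The next lemma is the usual phased elimination.

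**Lemma 6.** Let $D\ge1$. Suppose that, for every small $X$, every $\Delta\in[1/(8T),1]$ and every $\zeta\le1/2$, all means on $X$ can be estimated within $\Delta$ with probability $1-\zeta$, given any past, using $D\Delta^{-q}\log(1/\zeta)$ pulls in $X$. Then regret $CD^{1/q}T^{1/p}$ is achievable.

*Proof.* The claim is trivial if $T\le2^qD$. Otherwise let $j_*=\lfloor q^{-1}\log_2(T/D)\rfloor$ and $A_0=A$.

In phase $j\le j_*$, take a maximal $1/2$-separated set $X\subset A_{j-1}$ for the norm with unit ball $\operatorname{conv}(\pm A_{j-1})$. A volume comparison shows that $X$ is small. For every $u$,
$$\sup_{A_{j-1}}|\langle a,u\rangle|\le2\max_X|\langle a,u\rangle|.$$
Estimate the means on $X$ within $2^{-j}/8$, with $\zeta_j=4^{j-j_*-1}$. Fit $\hat\theta$ to these estimates in the maximum norm. On success, its error on $A_{j-1}$ is at most $2^{-j}/2$.

Let $A_j$ consist of the actions whose estimated gap is at most $2^{-j}$. If all phases so far succeeded, $A_j$ contains an optimal action and all its gaps are at most $2^{1-j}$. After phase $j_*$, play any surviving action. Splitting according to the first failed phase bounds the regret by
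$$C\sum_{j\le j_*}\Big(D2^{j(q-1)}(j_*-j+1)+T\zeta_j2^{-j}\Big)+CT2^{-j_*}\le CD^{1/q}T^{1/p}.\qquad∎$$

**The upper bound in Theorem 1.** We use the estimator of [3], analyzed with martingales. Draw $N$ actions from the design (T2) on $X$, working in its span. For $b\in X$, the variable $b^\top\Sigma^{-1}x_ty_t$ has conditional mean $\mu(b)$. Its conditional $p$-th absolute moment is at most $\sigma^p$, where $\sigma=2\sqrt d$.

Let $\ell'=\log(2|X|/\zeta)$, and clip this variable at $\pm H$, with $H=\sigma(N/\ell')^{1/p}$. The conditional bias is at most $\sigma^pH^{1-p}$, and the conditional variance is at most $\sigma^pH^{2-p}$. By Freedman's inequality and a union bound, all the averages have error at most $C\sigma(\ell'/N)^{1/q}$ with probability $1-\zeta$. Lemma 6 applies with $D=Cd^{q/2}\ell$. This completes Theorem 1. ∎

## 6. Proof of Theorem 3

**Proposition 7.** In the stationary model, let $X$ span $\mathbb R^d$, with $|X|\le5^d$, and let $\Delta\le1$. All means on $X$ can be estimated within $\Delta$, with probability at least $0.9$, using an expected number of pulls at most
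$$C\log^C(2d/\Delta)\,(d^2+d^{q/2+2/3})\,\Delta^{-q}.$$

To deduce Theorem 3, stop the procedure at ten times this budget, repeat it $O(\log(1/\zeta))$ times, and take the median for each action. Then apply Lemma 6.

The proof starts from an estimator of $\theta$ with small bias and large variance. We repeatedly replace it, on a subspace, by an estimator with smaller variance, choosing the design so that the bias barely grows. When no suitable design is available, we partition $X$ into thinner cells instead.

### 6.1 Probes

**Lemma 8.** For each $\tau\in(0,1]$ there is a procedure, called a *$\tau$-probe* of $a$, with the following properties. It draws $B\ge0$ from a known finite law, independently of $a$, and returns $Y\in\{-B,B\}$. Moreover,
$$\mathbb EY=\mu(a)+h_\tau(a),\qquad |h_\tau(a)|\le\tau,\qquad B\le C\tau^{1-q},\qquad \mathbb EB^2\le C\tau^{2-q},$$
where $h_\tau$ is a fixed function. The expected number of pulls is $O(\log^2(2/\tau))$.

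*Proof.* Let $i_*$ be minimal with $2^{-i_*}\le\tau/2$, and set $Y_0=0$. By (T3), $C2^{iq}\log(2/\tau)$ pulls give $Y_i\in[-1,1]$ with $|Y_i-\mu(a)|\le2^{-i}$, except with probability $\tau/(8i_*)$.

Let $\xi_i$ be the difference of independent copies of $Y_i$ and $Y_{i-1}$, clipped at $\pm3\cdot2^{-i}$. To compute their means, realize all the $\xi_i$ from one independent sequence $(Y_i)$. Then $|\sum_{i=1}^{i_*}\xi_i|\le3$, and this sum is within $\tau/2$ of $\mu(a)$ except with probability $\tau/8$. Hence $|\sum_i\mathbb E\xi_i-\mu(a)|\le\tau$.

Choose $i\in\{1,\dots,i_*\}$ with probability $2^{-iq}$, and set $B=3\cdot2^{i(q-1)}$. Sample $2^{iq}\xi_i$ and round it randomly to $\pm B$, preserving its mean. With the remaining probability, set $B=Y=0$. The bounds follow by summing over $i$, using $q>2$. ∎

Stationarity is what makes $h_\tau$ independent of the history.

### 6.2 Parameters and state

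Let $L=\lceil C_0\log(2d/\Delta)\rceil$, with $C_0$ large, and set
$$\kappa=L^{-4},\qquad J=L^{12},\qquad \Gamma=64d/\kappa^2,\qquad \delta=\Delta/L^2,\qquad \beta=\delta^2/(4J).$$
There are epochs $i=0,\dots,i_{\max}=\lceil\frac12\log_2d\rceil$. In epoch $i$, set
$$s=2^i/\sqrt d,\qquad \tau=s\delta/16,\qquad K=d^{2/3}+ds,\qquad k=L^{39}K.$$
We add the subscript $i$ when needed.

A *term* is a random vector $WY$. Here $(a,W)$ is drawn from a known finite law satisfying
$$|W|\le\Gamma,\qquad \mathbb EWW^\top\preceq\Gamma I,\tag{3}$$
and $Y$ is a fresh probe of $a$. A linear contraction maps terms to terms.

A *channel* $Z$ is a sum of independent terms, and can be sampled afresh at any time. Its *bias* is $e=\mathbb EZ-\theta$, where the expectation is over a fresh sample.

The algorithm maintains a channel and a partition of $X$ into *cells* of diameter at most $1$. It sometimes changes coordinates by
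$$a\mapsto R^{-1}a,\qquad\theta\mapsto R\theta,\qquad Z\mapsto RZ,\qquad\text{where } 0\prec R\preceq I.\tag{4}$$
This preserves all means and does not increase $|e|$.

In epoch $0$, use (T2) to choose coordinates and a design with $|a|\le1/4$ on $X$ and $\mathbb Eaa^\top=I/(16d)$. There is one cell. The channel is $16d\,aY$, with $Y$ a $\tau_0$-probe. Its bias has norm at most $4\sqrt d\,\tau_0=\delta/4$.

### 6.3 A geometric dichotomy

A *piece* is a nonempty subset of a cell. For a subspace $F$, call a piece $S$ *$F$-flat* if it has a subset of size at least $e^{-k}|S|$ whose projection on $F$ has squared diameter at most $\kappa$.

**Lemma 9.** For each subspace $U$ of dimension $r\ge1$, one of the following holds.

**(a)** There is a matrix $0\preceq Q\preceq P_U$ with $\operatorname{tr}Q\ge r/2$, and each cell splits into at most $\exp(2kL^{10})$ parts within which $(a-b)^\top Q(a-b)\le3\kappa$.

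**(b)** There is a distribution $w$ on pieces such that, for every $F\subset U$ of dimension $\lceil r/2\rceil$, the pieces that are not $F$-flat have total weight at least $\kappa$.

*Proof.* There are finitely many pieces, and hence finitely many patterns of flatness. If (b) fails, the minimax theorem gives a random $F\subset U$ of dimension $\lceil r/2\rceil$ such that every piece is $F$-flat with probability at least $1-\kappa$. Let $Q=\mathbb EP_F$ and $m=L^{10}$.

Take any piece $S_0$ and independent copies $F_1,\dots,F_m$. If $S_{j-1}$ is $F_j$-flat, let $S_j$ be a witnessing subset. Otherwise let $S_j=S_{j-1}$. Let $f$ be the fraction of steps of the second kind, and let $\hat Q=m^{-1}\sum_jP_{F_j}$. For $a,b\in S_m$,
$$(a-b)^\top Q(a-b)\le\kappa+f+\|\hat Q-Q\|.$$
We have $\mathbb Ef\le\kappa$, so by (T4) the right side has expectation at most $3\kappa$.

Thus every piece has a subset of relative size at least $e^{-km}$ with the property in (a). Removing such subsets greedily exhausts a cell in at most $1+e^{km}\log|X|\le e^{2km}$ steps. ∎

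### 6.4 Designs and coverage

Suppose (b) holds, and fix $w$. A *design* assigns a distribution $\pi_S$ on $S$ to each piece. It is sampled by drawing $S\sim w$ and then $a\sim\pi_S$. Define its divergence by
$$\mathcal D=\sum_Sw_S\mathcal D_S,\qquad \mathcal D_S=\mathrm{KL}(\pi_S\|\mathrm{unif}(S)).$$

Let $\bar a_S$ be the mean of $\pi_S$. Let $T_S$ project onto the eigenvectors of its covariance whose eigenvalues are at most $1/K$. The covariance has trace at most $1$, so $\operatorname{rank}(I-T_S)\le K$. Put
$$\varphi_S(a)=T_S(a-\bar a_S),\qquad \Sigma=\mathbb E\varphi\varphi^\top=\mathbb E\varphi a^\top.$$
Then
$$|\varphi_S|\le1,\qquad \mathbb E_{\pi_S}\varphi_S=0,\qquad \mathbb E_{\pi_S}\varphi_S\varphi_S^\top\preceq I/K.\tag{5}$$

Let $\Pi$ project onto the eigenvectors of $\Sigma$ whose eigenvalues are at least $1/\Gamma$. Set $W_S(a)=\Sigma^+\Pi\varphi_S(a)$, where $\Sigma^+$ is the pseudoinverse. This $W$ satisfies (3), and $\mathbb EWa^\top=\Pi$.

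**Lemma 10.** If $\mathcal D\le L^{34}K$, then $\operatorname{tr}(\Pi P_U)\ge\kappa^2r/128$.

*Proof.* Since $\operatorname{tr}\Sigma\le1$, fewer than $r/2$ of its eigenvalues exceed $2/r$. Choose $F\subset U$ of dimension $\lceil r/2\rceil$ orthogonal to their eigenvectors. Then
$$\operatorname{tr}(P_F\Sigma)\le d/\Gamma+(2/r)\operatorname{tr}(P_F\Pi).\tag{6}$$

Let $S$ be a piece that is not $F$-flat, and let $G=\{a\in S:|P_F\varphi_S(a)|\le\sqrt\kappa/4\}$. The unit ball in the range of $I-T_S$ can be covered by $(9/\sqrt\kappa)^K\le e^{k/2}$ balls of radius $\sqrt\kappa/4$.

Grouping points by the ball containing $(I-T_S)(a-\bar a_S)$ splits $G$ into at most $e^{k/2}$ sets whose projections on $F$ have diameter at most $\sqrt\kappa$. Therefore $|G|\le e^{-k/2}|S|$. By (T1), $\pi_S(G)\le2(\mathcal D_S+1)/k$.

Summing over the non-flat pieces gives
$$\operatorname{tr}(P_F\Sigma)\ge\frac\kappa{16}\Big(\kappa-\frac{2(\mathcal D+1)}k\Big)\ge\frac{\kappa^2}{32}.$$
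Combine this with (6), $d/\Gamma=\kappa^2/64$ and $P_F\preceq P_U$. ∎

### 6.5 Removing the bias

Let $Z$ be a channel with bias $e$ and fewer than $J$ terms, each using probes of level $\tau$ or $\tau/2$. A design defines the new channel
$$Z'=(I-\Pi)Z+W_S(a)Y,\tag{7}$$
where $Y$ is a $\tau$-probe of $a$. Write $e'$ for its bias.

**Lemma 11.** Let $N=\lceil L^{80}Kd\,s^{2-q}\delta^{-q}\rceil$. Using at most $JN$ probes, one can produce a random design such that
$$\mathbb E|e'|^2\le|e|^2+\beta,\qquad \mathbb E\mathcal D\le\frac{2Js\Gamma}\delta\sqrt{|e|^2+\beta}+25K.$$

*Proof.* For any design, put
$$z=\mathbb E[W_S(a)h_\tau(a)],\qquad V=W_S(a)Y-\Pi Z,\qquad u=\mathbb EV=z-\Pi e.$$
The vector $z$ lies in the range of $\Pi$, and $e'=(I-\Pi)e+z$. Consequently,
$$|e'|^2+|u|^2=|e|^2+2\langle z,u\rangle.\tag{8}$$
We make $\langle z,u\rangle$ small on average by evolving the design.

*The update.* Start with every $\pi_S$ uniform, and set
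$$\eta=\frac{4\tau}{\beta N}=\frac{Js}{\delta N}.$$
In each of $N$ iterations, draw a fresh sample of $V$ for the current design. Write it as $V=\sum_j\tilde W_jY_j$, a sum of at most $J$ terms. The vector $\omega=(\tilde W_j,B_j)_j$ has a known law.

For each piece $S$ and each $a\in S$, define
$$g(a,\omega)=\eta\sum_j|\langle W_S(a),\tilde W_j\rangle|B_j\ \ge\ \eta|\langle W_S(a),V\rangle|.$$
Let $g_1(a)=\mathbb E_\omega g$, $g_2(\omega)=\mathbb E_{a\sim\pi_S}g$, and $g_0=\mathbb E_{a\sim\pi_S}g_1$. Multiply $\pi_S(a)$ by
$$\Lambda_S(a)=1-\eta\langle W_S(a),V\rangle+g(a,\omega)-g_1(a)-g_2(\omega)+g_0.$$
The last four terms ensure positivity without changing either of the following averages:
$$\mathbb E_{a\sim\pi_S}\Lambda_S(a)=1,\qquad \mathbb E[\Lambda_S(a)\mid\text{past}]=1-\eta\langle W_S(a),u\rangle.\tag{9}$$

*Positivity.* Our parameters give $\eta\tau^{1-q}\le CJ/(L^{80}Kd)$. By (3), Lemma 8 and Minkowski's inequality,
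$$\mathbb E_\omega g^2\le v:=C\eta^2J^2\Gamma^3\tau^{2-q}.$$
Since $K\ge ds$,
$$Nv\le\frac{CJ^4\Gamma^3s^2}{L^{80}Kd}\le\frac{d^2s^2}K\le K.$$
In particular, $g_0,g_1\le\sqrt v\le\sqrt{K/N}\le1/4$.

Next, $|\Sigma^+\Pi\tilde W_j|\le\Gamma^2$. So (5) and $K\ge d^{2/3}$ give, for every $\omega$,
$$g_2(\omega)\le\frac{C\eta J\tau^{1-q}\Gamma^2}{\sqrt K}\le\frac{Cd}{L^{40}K^{3/2}}\le\frac14.\tag{10}$$
Thus $\Lambda_S\ge1/2$, and by (9) the update produces a valid design.

*Bias.* The quantity $H=\sum_Sw_S\mathbb E_{\pi_S}h_\tau$ always lies in $[-\tau,\tau]$. By (9), its conditional expected increment in iteration $t$ is $-\eta\langle z_t,u_t\rangle$. Hence
$$\frac1N\sum_{t=0}^{N-1}\mathbb E\langle z_t,u_t\rangle\le\frac{2\tau}{\eta N}=\frac\beta2.$$
Output the design at a uniformly random time in $\{0,\dots,N-1\}$. By (8),
$$\mathbb E|e'|^2+\mathbb E|u|^2\le|e|^2+\beta.\tag{11}$$

*Divergence.* We have $|\Lambda_S-1|\le2g+g_1+g_2+g_0$, and each of $g,g_1,g_2,g_0$ has $L_2(\omega)$ norm at most $\sqrt v$. Together with (9), this gives
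$$\mathbb E[\Lambda_S(a)^2\mid\text{past}]\le\exp(2\eta\Gamma|u_t|+25v).$$
Let $\chi_t=\sum_Sw_S|S|\sum_a\pi_{S,t}(a)^2$. Then
$$\chi_t\exp\Big(-\sum_{t'<t}(2\eta\Gamma|u_{t'}|+25v)\Big)$$
is a positive supermartingale starting at $1$. By Jensen's inequality its logarithm has nonpositive expectation, and also $\mathcal D_t\le\log\chi_t$. Using (11),
$$\mathbb E\mathcal D_t\le2\eta N\Gamma\sqrt{|e|^2+\beta}+25Nv$$
for every $t<N$. This is the second claim. ∎

### 6.6 An epoch

Epoch $i\ge1$ starts with a channel $Z^{\rm old}$ whose probes all have level $\tau/2$. Throughout the epoch, the channel is $MZ^{\rm old}$ plus terms of level $\tau$. Initially $M=I$.

While $\|M\|_F^2>\exp(-2L)$, perform the following step. Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of $M$. Since $\sum_{r\le d}1/r\le L$, some $r$ satisfies $r\sigma_r^2\ge\|M\|_F^2/L$. Apply Lemma 9 to the span $U$ of the top $r$ left singular vectors.

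* **Case (a).** Refine the partition, and apply (4) with $R=(I+Q)^{-1/2}$.
* **Case (b).** Run Lemma 11. Abort if $\mathcal D>L^{34}K$. Otherwise replace the channel by (7), and let $R=I-\Pi$.

In both cases $M$ becomes $RM$. When the loop ends, delete the terms $MZ^{\rm old}$.

**Number of steps.** Since $MM^\top\succeq\sigma_r^2P_U$,
$$\|RM\|_F^2\le\|M\|_F^2\Big(1-\frac{\operatorname{tr}((I-R^2)P_U)}{rL}\Big).$$
In case (a), $I-R^2\succeq Q/2$, so the factor is at most $1-1/(4L)$. In case (b), Lemma 10 bounds it by $1-\kappa^2/(128L)$.

Initially $\|M\|_F^2=d\le\exp(L)$. An epoch therefore has at most $13L^2$ steps of type (a), and at most $L^{11}$ steps in total. So channels always have fewer than $J$ terms, and the whole run has at most $J$ steps.

**Cells.** A step of type (a) increases squared diameters by at most $3\kappa$. They therefore stay below $1/4+39L^3\kappa\le1$, as required. The partition $\mathcal P_i$ at the end of epoch $i$ satisfies
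$$\log|\mathcal P_i|\le13L^3\cdot2k_iL^{10}\le L^{53}K_i.\tag{12}$$

**Bias.** By convention, set $e=0$ after an abort. Steps of type (a) do not increase $|e|$. Each step of type (b) increases $|e|^2$ by at most $\beta$ in conditional expectation. Each deletion changes $e$ by at most
$$\|M\|\,|\mathbb EZ^{\rm old}|\le2J\Gamma\exp(-L)\le\delta/(4L).$$
Pad every epoch to $L^{11}$ steps. By Minkowski's inequality and induction, at every step,
$$(\mathbb E|e|^2)^{1/2}\le\delta/4+\delta/4+\sqrt{J\beta}=\delta.\tag{13}$$

**Aborts.** By Lemma 11 and (13), $\mathbb E\mathcal D\le L^{21}K$ at each step, counting $\mathcal D=0$ when Lemma 11 is not run. Markov's inequality and a union bound show that the run aborts with probability at most $JL^{-13}=1/L$.

### 6.7 Estimating the means

We finish by chaining. Keep the channel $Z_i$, with bias $e_i$, and the coordinates from the end of each epoch. Let $\mathcal P_{i_{\max}+1}$ be the partition into singletons.

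Choose a representative in each cell, and write $[a]_i$ for the representative of the cell of $\mathcal P_i$ containing $a$. Then
$$\mu(a)=\mu([a]_0)+\sum_{i=0}^{i_{\max}}\big(\mu([a]_{i+1})-\mu([a]_i)\big).\tag{14}$$
The first term is the same for all $a$. Estimate it within $\delta$ by (T3), with failure probability $1/L$.

Fix $i$, and use the coordinates of epoch $i$. Each difference $x=[a]_{i+1}-[a]_i$ lies within one cell of $\mathcal P_i$, so $|x|\le1$. There are at most $|\mathcal P_{i+1}|\le\exp(L^{54}K_i)$ such differences. This follows from (12) and $K_{i+1}\le2K_i$, or, for the last epoch, from $K_{i_{\max}}\ge d$.

The variable $\langle x,Z_i\rangle$ has mean $\langle x,\theta\rangle+\langle x,e_i\rangle$ and second moment at most $CJ^2\Gamma\tau_i^{2-q}$. By (T3), a common collection of
$$L^{C}K_id\,s_i^{2-q}\delta^{-q}\tag{15}$$
fresh samples of $Z_i$ estimates all these means within $\delta$, except with probability $L^{-2}$.

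Substitute the estimates in (14). Simultaneously for all $a$, the error is at most $L\delta+\sum_i|e_i|$. By (13), $\mathbb E\sum_i|e_i|\le\Delta/L$. So the procedure completes with error at most $\Delta$ with probability at least $1-5/L\ge0.9$.

By Lemmas 8 and 11, (15) also bounds the expected number of pulls spent on epoch $i$, after increasing $C$. Finally, $d^{-1/2}\le s<2$ gives
$$Kd\,s^{2-q}=d^{5/3}s^{2-q}+d^2s^{3-q}\le d^{q/2+2/3}+C\big(d^2+d^{(q+1)/2}\big).$$
This proves Proposition 7 and Theorem 3. ∎

## 7. The remaining case

The requirement $K\ge d^{2/3}$ is used only in the positivity bound (10). Without it, the argument would match the larger of Theorem 2 and the lower bound of [3] for every $\epsilon$. I therefore conjecture, but have not proved, that
$$R^{\rm s}(d,T)=\tilde\Theta\big(\max\{d^{2/q},d^{1/2+1/(2q)}\}\,T^{1/p}\big)$$
also holds for $\epsilon<3/5$ and large $T$.
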